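\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\tr{\mathrm{tr}}
\def\Risk{\mathrm{Risk}}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}

\begin{document}

\title{Matrix Completion when Most Columns May Be Corrupted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the completion of a bounded low-rank matrix to which an adversary has added arbitrary columns. The error is measured on the honest columns, whose positions are unknown. Existing bounds for this problem contain the proportion of corrupted columns as an additive term. We construct a polynomial-time estimator for which this term is absent. If the adversary sees all past and present observations but not future ones, the estimator attains the minimax rate of the problem without corruptions, up to logarithmic factors. This holds for any fixed proportion of corrupted columns, including proportions above one half. If the adversary sees all observations in advance, a new term appears, which is a geometric mean of the corruption ratio and the usual rate. We prove that this term is optimal up to logarithmic factors. No incoherence condition is used.
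\end{abstract}

\section{Introduction}

Matrix completion is by now well understood when all observations are reliable. An incoherent low-rank matrix can be recovered exactly from few random entries \cite{CR}, and the optimal sample size has recently been established for nuclear norm minimization \cite{Hariri,Yan}. When the entries are bounded and noisy, an $m_1\times m_2$ matrix of rank $r$ can be estimated from $N$ observations with mean squared error of order $r(m_1+m_2)/N$, up to a logarithmic factor \cite{KLT11,NW,Klopp}.

In a recommendation system the rows are items and the columns are users, and anyone can open an account. Some columns may therefore be written by an attacker who wants to alter the predictions made for everybody else. The question is how much the honest users must lose.

We use the following model. There are $m_1$ items and $m_2$ users. An unknown set $H$ of $h$ users is honest, and the other $s=m_2-h$ users are malicious. The preferences of the honest users form an $m_1\times h$ matrix $L_0$ of rank at most $r$. Ratings arrive in $k$ rounds. In round $q$, an honest user $j$ reports a random item $I_{jq}$ and a rating $Y_{jq}\in[-a,a]$ such that
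\begin{equation}\label{model}
\E(Y_{jq}\mid I_{jq}=i)=(L_0)_{ij}.
\end{equation}
The malicious users choose both their items and their ratings. We write $N=hk$ for the number of honest ratings. An estimator $\hat L$ predicts all $m_2$ columns, and its risk is
\begin{equation}\label{risk}
\Risk(\hat L)=\frac{\E\|\hat L_H-L_0\|_F^2}{m_1h}.
\end{equation}

Corrupted columns in a fully observed matrix were studied by Xu, Caramanis and Sanghavi \cite{XCS}. With missing entries, Chen, Xu, Caramanis and Sanghavi \cite{CXCS} proved exact recovery of the honest columns in the noiseless incoherent case. Their proportion of corrupted columns is at most of the order of the sampling rate, and they showed that exact recovery requires such a restriction. The noisy problem was introduced by Klopp, Lounici and Tsybakov \cite{KLT17}, whose paper is our starting point. For a convex program with two penalties they obtained, up to a logarithmic factor, the rate
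\begin{equation}\label{old}
\frac{r(m_1+m_2)}{N}+\frac{\text{number of corrupted ratings}}{N}+\frac{s}{m_2},
\end{equation}
together with a lower bound of the same order. Later work on noisy robust completion concerns outliers at random positions \cite{CFMY} or contamination of individual observations \cite{SF,Thompson}. To our knowledge, \eqref{old} is the best available guarantee for corrupted columns.

The bound \eqref{old} does not tend to zero if one percent of the users are malicious. However, the lower bound of \cite{KLT17} also counts the errors made on the corrupted columns. It leaves open whether the honest users have to pay the last two terms. We show that they do not, and we find what they pay instead. The answer depends on what the adversary knows.

Call the adversary \emph{causal} if it knows $H$, $L_0$ and every rating up to and including the current round, but no future rating. We construct a polynomial-time estimator such that, against every causal adversary,
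\begin{equation}\label{intro1}
\Risk(\hat L)\lesssim a^2\,\frac{r(m_1+h+s)}{N}.
\end{equation}
Here $\lesssim$ hides a power of $\log(m_1+m_2)$. The estimator does not know $H$, $r$ or $s$, and the sampling distribution may be non-uniform and unknown. As long as $s=O(m_1+h)$, the right hand side is the minimax rate for a problem with no malicious user at all. The risk remains small even if the malicious users outnumber the honest ones by a factor of almost $k/r$.

Call the adversary \emph{clairvoyant} if it sees all honest ratings before choosing its own. Under uniform sampling and for $s=O(m_1+h)$, we prove that the minimax risk is then
\begin{equation}\label{intro2}
a^2\min\left\{1,\ \frac{r(m_1+h)}{N}+\sqrt{\frac sh\cdot\frac{r\,m_1}{N}}\right\},
\end{equation}
up to logarithmic factors, and that it is attained in polynomial time. Consistent estimation is still possible with a malicious majority, but at a slower rate. The lower bound holds even for noiseless ratings.

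That honest participants can be protected from a dishonest majority is known in other models, including online recommendation and prediction \cite{AK,Christiano}, crowdsourcing \cite{SVC}, and list-decodable estimation \cite{CSV}. The benefit of knowing which observations come from the same source was shown for discrete distributions in \cite{QV}. These works do not give the rates \eqref{intro1} and \eqref{intro2}.

Our estimator builds a decreasing chain of subspaces, and different users are served by different members of the chain. Recursive halving of the dimension was introduced for robust mean estimation by Lai, Rao and Vempala \cite{LRV}. Reweighting a matrix until its leverage scores are small is due to Cohen et al.\ \cite{Cohen}, and scores of this type are used for list decoding in \cite{DKKLT}. The new point is a balance between two quantities. A user served by a subspace of dimension $D$ pays an error proportional to $D$, while only $O(m_2r/D)$ honest users need to be served by it. The product does not depend on $D$.

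Section~\ref{sec:prelim} gives the notation, the estimator and the assumptions. Section~\ref{sec:general} states a general bound for one pass of the procedure. Sections~\ref{sec:causal} and~\ref{sec:clair} treat the two adversaries, and Section~\ref{sec:lower} contains the lower bounds. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

\textit{General notation.} For a matrix $A$, we write $A^j$ for its $j$th column and $A_J$ for the submatrix of columns indexed by $J$. The operator and Frobenius norms are $\|A\|$ and $\|A\|_F$. For a vector, $\|x\|$ is the Euclidean norm. The canonical basis of $\R^{m_1}$ is $(e_i)$, the identity matrix is $\mathbf I$, and $\preceq$ is the semidefinite order. Clipping a vector means projecting it on $[-a,a]^{m_1}$.

\medskip\noindent
\textit{Specific notation.}
\begin{itemize}
\item We set $d=m_1+m_2$, $\ell=\log d$ and $T=\lfloor\log_2m_1\rfloor+1$.
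\item We assume throughout that $m_1\ge3$, $k\le m_1$ and $r,h\ge1$. In particular, $N\le d^2$.
\item The letters $C,c$ denote positive absolute constants that may change from line to line. The constant $C_1\geq 1$ is fixed in Lemma~\ref{lem:stoch}, and $\Lambda_0=256\,C_1$.
\end{itemize}

\subsection{Dimension halving for robust matrix completion}\label{sec:method}

We keep at most one report per user and per round, and we project all ratings on $[-a,a]$. The basic procedure is called a \emph{pass}. It takes a starting matrix $X\in[-a,a]^{m_1\times m_2}$ and $T$ consecutive batches of $k_0$ rounds each, numbered $t=0,\dots,T-1$. It has parameters $\Lambda\ge\Lambda_0$, $\bar s\in[1,m_2]$ and $D_*>0$. Put
\begin{equation}\label{vlambda}
v=\frac{4a^2m_1}{k_0},\qquad \lambda=\Lambda\,v\,\ell\,d .
\end{equation}
For each user $j$ and each batch $t$, form the vector
\begin{equation}\label{z}
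z_j^t=X^j+\frac{m_1}{\mu k_0}\sum_{q\in\text{batch }t}\big(Y_{jq}-X_{I_{jq},j}\big)\,e_{I_{jq}},
\end{equation}
where $\mu\ge1$ is the constant of Assumption~\ref{ass:sampling} below. A missing report contributes zero to the sum.

Initially $W_0=\R^{m_1}$ and all users are \emph{active}. At stage $t=0,1,\dots$, let $D_t$ be the dimension of $W_t$ and $P_t$ the orthogonal projector on $W_t$. If $D_t=0$, set $x_j=0$ for all active users, release them and stop. Otherwise, do the following.
\begin{enumerate}
\item \textit{Projection.} Let $M_t$ be the diagonal matrix whose $i$th entry is $1$ if $\|P_te_i\|^2\le k_0D_t/(m_1\ell)$ and $0$ otherwise. Put $A_t=P_tM_t$, and $x_j=A_tz_j^t$ for each active $j$.
\item \textit{Reweighting.} Give each active user the weight $w_j=1$, and let $\Gamma=\sum_jw_jx_jx_j^\top$, the sum being over active users. As long as some $j$ satisfies
\begin{equation}\label{lev}
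w_j\,x_j^\top(\Gamma+\lambda\mathbf I)^{-1}x_j>\gamma_t:=\frac{D_t}{8\bar s},
\end{equation}
halve this $w_j$ and update $\Gamma$.
\item \textit{Reduction.} Let $W_{t+1}\subset W_t$ be spanned by the eigenvectors of $\Gamma$ with eigenvalue larger than $\lambda$.
\item \textit{Release.} If $D_{t+1}\ge D_t/2$, release all active users and stop. Otherwise, if $D_t\le D_*$, release the users with $w_j<1$. Users who are not released remain active.
\end{enumerate}
The output $X^+$ of the pass has as its $j$th column the clipped version of the vector $x_j$ computed at the stage where $j$ was released.

The dimension is more than halved between consecutive stages, so at most $T$ stages have $D_t\ge1$. In step~2 we have $\|x_j\|\le3am_1$, $\lambda\ge4a^2$ and $\gamma_t\ge1/(8m_2)$. Hence each weight is halved $O(\ell)$ times. A pass thus consists of $O(m_2\ell^2)$ matrix inversions and at most $T$ eigendecompositions.

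\subsection{Assumptions on the sampling scheme and on the adversary}

\begin{Assumption}\label{ass:sampling}
The pairs $(I_{jq},Y_{jq})$, $j\in H$, $q\le k$, are independent. They satisfy \eqref{model} and $|Y_{jq}|\le a$, where $\mathrm{rank}(L_0)\le r$. The probabilities $\pi_{ij}=\P(I_{jq}=i)$ obey
\[
\frac1{\mu m_1}\le\pi_{ij}\le\frac{\mu}{m_1}.
\]
\end{Assumption}

Only $a$ and $\mu$ are known to the statistician, and $\mu=1$ is uniform sampling. A clairvoyant adversary is any joint distribution of all reports whose honest part satisfies Assumption~\ref{ass:sampling}. A causal adversary satisfies the following condition in addition.

\begin{Assumption}\label{ass:causal}
For every $q$, the honest reports of the rounds after $q$ are independent of the collection of all reports, honest or malicious, of rounds $1,\dots,q$.
\end{Assumption}

This holds in particular if the malicious reports are independent of the honest ones. In that case no time stamps are needed.

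Two features of the model are only for convenience. First, suppose that $N'\ge C\mu h\ell$ entries of $L_0$ are drawn independently, as in \cite{KLT17}, with probabilities within a factor $\mu$ of uniform. With probability at least $1-d^{-3}$, every honest column then receives at least $N'/(2\mu h)$ of them. Given these counts, the first $k=\min(m_1,\lfloor N'/(2\mu h)\rfloor)$ observations of each column satisfy Assumption~\ref{ass:sampling} with $\mu^2$ in place of $\mu$.

Second, suppose that the entries of $L_0$ are bounded by $a$ and that the noise $\xi$ is centered and satisfies $\E\exp(\xi^2/\sigma^2)\le 2$ given the item. Let $\mathcal E$ be an event of conditional probability $d^{-5}$ on which $|\xi|$ takes its largest values, enlarging the probability space if necessary. Replace $\xi$ on $\mathcal E$ by its mean on $\mathcal E$. By the inequalities of Markov and Jensen, the new variable is bounded by $\sigma\sqrt{\log(2d^5)}$, and it is still centered. With probability at least $1-d^{-3}$, no honest rating is changed. The risk bounds below therefore extend to sub-Gaussian noise, with $a^2$ replaced by $C(a^2+\sigma^2\ell)$.

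\section{An upper bound for one pass}\label{sec:general}

Fix the starting matrix $X$. For an honest user, the mean of \eqref{z} is the column $F^j$ of the $m_1\times h$ matrix
\[
F_{ij}=X_{ij}+\frac{m_1\pi_{ij}}{\mu}\big((L_0)_{ij}-X_{ij}\big).
\]
Since $\mu^{-2}\le m_1\pi_{ij}/\mu\le1$, we have
\begin{equation}\label{F}
|F_{ij}|\le a,\qquad \|F-L_0\|_F\le(1-\mu^{-2})\|X_H-L_0\|_F .
\end{equation}
Let $\zeta^t$ be the $m_1\times h$ matrix with columns $z_j^t-F^j$, $j\in H$.

We say that an $m_1\times m_1$ matrix is \emph{$D$-flat} if it has rank at most $D$, operator norm at most one, and columns of squared norm at most $k_0D/(m_1\ell)$. The matrix $A_t$ of step~1 is $D_t$-flat. The next lemma collects the probabilistic facts that we need.

\begin{lemma}\label{lem:stoch}
Let Assumption~\ref{ass:sampling} hold, let $X$ be deterministic and $k_0\ge\ell$. Fix a batch and write $\zeta=\zeta^t$. There is an absolute constant $C_1\ge1$ such that each of the following has probability at least $1-d^{-4}$.
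\begin{itemize}
\item[(i)] $\|\zeta\|^2\le C_1v\ell d$.
\item[(ii)] For a fixed $D$-flat matrix $A$, we have $\max_{j\in H}\|A\zeta^j\|^2\le C_1Dv\ell$.
\item[(iii)] Simultaneously for all $D\le m_1$, all $D$-flat $A$ and all $J\subset H$,
\[
\sum_{j\in J}\|A\zeta^j\|^2\le C_1Dv\ell\,(m_1\ell+|J|).
\]
\end{itemize}
\end{lemma}

A causal adversary cannot make $A_t$ depend on $\zeta^t$, so (ii) applies. Against a clairvoyant adversary we use (iii), and its extra term $m_1\ell$ is the source of the square root in \eqref{intro2}.

\begin{theorem}\label{thm:pass}
Let Assumptions~\ref{ass:sampling} and~\ref{ass:causal} hold. Let $X$ be a function of the rounds that precede the pass. Take $k_0\ge\ell$, $\bar s=m_2$ and $D_*=m_1$. Then, with probability at least $1-2Td^{-4}$,
\[
\|X^+_H-L_0\|_F\le\Big(1+\frac12\sqrt{\frac{\Lambda_0T}{\Lambda}}\Big)(1-\mu^{-2})\,\|X_H-L_0\|_F+5\sqrt{Tr\lambda}.
\]
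\end{theorem}

The first term vanishes under uniform sampling. In general it is a contraction when $\Lambda$ is large enough, so that passes can be iterated as in projected gradient descent.

\section{Causal adversaries}\label{sec:causal}

In this section $\bar s=m_2$, $D_*=m_1$, and the first starting matrix is zero. Here and in the next section, we put $\hat L=0$ if the prescribed value of $k_0$ is smaller than $\ell$.

\begin{theorem}\label{thm:causal}
Let Assumptions~\ref{ass:sampling} and~\ref{ass:causal} hold.
\begin{itemize}
\item[(i)] If $\mu=1$, let $\hat L$ be the output of one pass with $k_0=\lfloor k/T\rfloor$ and $\Lambda=\Lambda_0$. Then
\[
\Risk(\hat L)\le Ca^2\ell^3\,\frac{r(m_1+h+s)}{N}.
\]
\item[(ii)] For any $\mu\ge1$, run $K=\lceil2\mu^2\ell\rceil$ passes on successive rounds, each starting from the output of the previous one, with $k_0=\lfloor k/(KT)\rfloor$ and $\Lambda=\Lambda_0T\mu^4$. The last output $\hat L$ satisfies
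\[
\Risk(\hat L)\le C\mu^{10}a^2\ell^5\,\frac{r(m_1+h+s)}{N}.
\]
\end{itemize}
\end{theorem}

\textbf{Remarks.} \textbf{1.} There is no restriction on $s$. If $m_1$, $h$ and $s$ have the same order, the bound is $a^2r/k$ up to logarithmic factors, whereas \eqref{old} is of constant order.

\textbf{2.} A malicious majority can imitate several populations, each with its own low-rank matrix, so $H$ is not identifiable. This does no harm, because the estimator never decides who is honest. It depends on neither $H$ nor $r$, and the bound applies to every set of users that satisfies the assumptions.

\textbf{3.} Theorem~\ref{thm:lower} shows that the rate is optimal up to logarithmic factors when $s=O(m_1+h)$. We do not know whether the term $rs/N$ is necessary for larger $s$.

\section{Clairvoyant adversaries}\label{sec:clair}

We now drop Assumption~\ref{ass:causal}. The adversary can then align $W_t$ with the noise of chosen honest users, and the damage grows with $D_t$. For this reason we use $D_*$ to forbid releases from subspaces of large dimension.

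\begin{theorem}\label{thm:clair}
Let Assumption~\ref{ass:sampling} hold with $\mu=1$, and let $\max(s,1)\le\bar s\le m_2$. Let $\hat L$ be the output of one pass with $X=0$, $k_0=\lfloor k/T\rfloor$, $\Lambda=\Lambda_0$ and $D_*=a\ell^{-1}\sqrt{\bar sr/v}$. Then, for every clairvoyant adversary,
\[
\Risk(\hat L)\le Ca^2\left(\ell^3\,\frac{r(m_1+h+s)}{N}+\ell^{5/2}\sqrt{\frac{\bar s}{h}\cdot\frac{r\,m_1}{N}}\right).
\]
\end{theorem}

\textbf{Remarks.} \textbf{1.} The square root is at most $\bar s/h+rm_1/N$. Unlike the term $s/m_2$ in \eqref{old}, it tends to zero with $rm_1/N$ when $\bar s/h$ is fixed.

\textbf{2.} The square root involves $m_1$ rather than $m_1+h$. If $\bar s=O(h)$ and $h\ge m_1k/r$, it is dominated by the first term. With that many users, clairvoyance gives the adversary no advantage in rate.

\textbf{3.} In contrast with Theorem~\ref{thm:causal}, this result requires uniform sampling and upper bounds on $r$ and $s$.

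\section{Minimax lower bounds}\label{sec:lower}

The infima below are over all estimators, which may know $r$, $h$, $s$ and $a$. The suprema are over sets $H$ of size $h$, matrices $L_0$ of rank at most $r$ with entries in $[-a,a]$, and adversaries of the stated type.

\begin{theorem}\label{thm:lower}
Let $r\le h$ and $8\log(4h)\le k\le m_1/3$. Let the honest users sample uniformly and report their entries of $L_0$ without noise.
\begin{itemize}
\item[(i)] Even if the malicious users report nothing,
\[
\inf_{\hat L}\sup\Risk(\hat L)\ge ca^2\min\Big\{1,\frac{r(m_1+h)}N\Big\}.
\]
\item[(ii)] Against clairvoyant adversaries,
\[
\inf_{\hat L}\sup\Risk(\hat L)\ge ca^2\min\Big\{1,\frac{r(m_1+h)}N+\sqrt{\frac sh\cdot\frac{r\,m_1}N}\Big\}.
\]
\end{itemize}
\end{theorem}

Part (i) is the familiar rate of matrix completion (see \cite{KLT11} for the noisy case), and we prove it only to cover the present model. Part (ii) and Theorem~\ref{thm:clair} give \eqref{intro2}. Together with Theorem~\ref{thm:causal}, they show that the two adversaries are different. If $m_1$, $h$ and $s$ have the same order and $r\le k$, the optimal rates are $r/k$ and $\sqrt{r/k}$ respectively, up to logarithmic factors.

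\appendix
\bigskip\noindent{\bf\Large Appendix}

\section{Proofs of Theorems \ref{thm:pass} and \ref{thm:causal}}

\subsection{Analysis of one stage}

This subsection is deterministic and applies to both adversaries. Put
\[
\Delta=F-L_0,\qquad r_\Delta=2r+\|\Delta\|_F^2/\lambda,\qquad Q_t=P_t-P_{t+1}.
\]
Consider a stage with $D_t\ge1$, and let $H_t$ be the set of active honest users. For $j\in H_t$, write
\[
x_j=u_j+\eta_j,\qquad u_j=A_tF^j,\qquad \eta_j=A_t(\zeta^t)^j .
\]
From now on, $w_j$ and $\Gamma$ denote the values at the end of step~2, and we set $U=\sum_{j\in H_t}w_ju_ju_j^\top$. The stage to which these quantities refer will be clear from the context.

Since $\sum_i\|P_te_i\|^2=D_t$, the matrix $M_t$ removes at most $m_1\ell/k_0$ rows. By \eqref{F} and \eqref{vlambda},
\begin{equation}\label{mask}
\|(\mathbf I-M_t)F^j\|^2\le v\ell\qquad\text{for all }j\in H.
\end{equation}

\begin{lemma}\label{lem:stage}
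Suppose that $s\le\bar s$ and $\|\zeta^t\|^2\le\lambda/256$. Then the following hold.
\begin{itemize}
\item[(a)] $\|Q_tUQ_t\|\le4\lambda$.
\item[(b)] If $D_{t+1}\ge D_t/2$, then $D_t\le18\,r_\Delta$.
\item[(c)] Every $j\in H_t$ with $w_j<1$ belongs to $\cB_t\cup\cN_t$, where $\cB_t\subset H_t$ is a set with $|\cB_t|\le64\,\bar s\,r_\Delta/D_t$ and
\[
\cN_t=\Big\{j\in H_t:\ w_j\|\eta_j\|^2>\frac{\lambda D_t}{64\,\bar s}\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_ju_j^\top\preceq2x_jx_j^\top+2\eta_j\eta_j^\top$, $w_j\le1$ and $\|A_t\|\le1$. The malicious users add positive semidefinite terms to $\Gamma$. Therefore
\begin{equation}\label{U}
U\preceq2\Gamma+2\|\zeta^t\|^2\mathbf I\preceq2(\Gamma+\lambda\mathbf I).
\end{equation}
By step~3, $\|Q_t\Gamma Q_t\|\le\lambda$, and (a) follows.

Put $G=(\Gamma+\lambda\mathbf I)^{-1}$. The eigenvalues of $G^{1/2}UG^{1/2}$ are the squared singular values of $G^{1/2}A_tF_{H_t}\mathrm{diag}(\sqrt{w_j})$. By \eqref{U}, each is at most $2$. Since $F=L_0+\Delta$, the latter matrix is within Frobenius distance $\|\Delta\|_F/\sqrt\lambda$ of a matrix of rank at most $r$. So the eigenvalues after the first $r$ sum to at most $\|\Delta\|_F^2/\lambda$. This gives
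\begin{equation}\label{signal}
\sum_{j\in H_t}w_ju_j^\top Gu_j\le r_\Delta .
\end{equation}
Also, $\sum_{j\in H_t}w_j\eta_j^\top G\eta_j\le\|A_t\zeta^t\|_F^2/\lambda\le D_t/256$. At the end of step~2, each malicious user contributes at most $\gamma_t$ to $\tr(G\Gamma)=\sum_jw_jx_j^\top Gx_j$. Each eigenvalue of $\Gamma$ above $\lambda$ contributes at least $1/2$ to this trace. Hence
\[
D_{t+1}\le2\,\tr(G\Gamma)\le2\Big(\frac{D_t}8+2r_\Delta+\frac{D_t}{128}\Big)=\frac{17}{64}D_t+4r_\Delta,
\]
which implies (b).

Finally, let $w_j<1$. Just before $w_j$ was halved for the last time, \eqref{lev} held with the weight $2w_j$. The matrix $\Gamma$ only decreases during step~2, so $w_jx_j^\top Gx_j>\gamma_t/2$. Consequently, either $w_ju_j^\top Gu_j>\gamma_t/8$ or $w_j\eta_j^\top G\eta_j>\gamma_t/8$. Let $\cB_t$ be the set of $j\in H_t$ satisfying the first inequality. By \eqref{signal}, $|\cB_t|\le8r_\Delta/\gamma_t$. The second inequality implies $j\in\cN_t$, because $G\preceq\mathbf I/\lambda$.
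\end{proof}

Since $\Lambda\ge256\,C_1$ and $\bar s\le d$, Lemma~\ref{lem:stoch}(i) implies the hypothesis on $\zeta^t$ above, and the threshold in the definition of $\cN_t$ satisfies
\begin{equation}\label{threshold}
\frac{\lambda D_t}{64\,\bar s}\ge4C_1D_tv\ell .
\end{equation}

Let $\cR_t$ be the set of honest users released at stage $t$, and $\cS_t$ the set of those who pass from stage $t$ to stage $t+1$. We have $\mathbf I-P_t=\sum_{t'<t}Q_{t'}$. Thus, for $j\in\cR_t$,
\begin{equation}\label{decomp}
x_j-L_0^j=\Big(P_t\Delta^j-\sum_{t'<t}Q_{t'}L_0^j\Big)+\Big(\eta_j-P_t(\mathbf I-M_t)F^j\Big).
\end{equation}
If $D_t=0$, the second bracket is understood to be zero. The ranges of $P_t,Q_0,\dots,Q_{t-1}$ are mutually orthogonal. Clipping can only decrease the distance to $L_0^j$, so it suffices to bound \eqref{decomp}.

\subsection{Proof of Theorem \ref{thm:pass}}

The matrices $X$ and $A_t$ are determined by the rounds before batch $t$. By Assumption~\ref{ass:causal}, we may apply Lemma~\ref{lem:stoch} conditionally on those rounds. With probability at least $1-2Td^{-4}$, at every stage with $D_t\geq 1$ we have
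\[
\|\zeta^t\|^2\le\lambda/256,\qquad \max_{j\in H_t}\|\eta_j\|^2\le C_1D_tv\ell .
\]
We work on this event. By \eqref{threshold}, all sets $\cN_t$ are empty.

\textbf{1)} We bound the second bracket of \eqref{decomp}. By Lemma~\ref{lem:stage}(b,c), we have $|\cR_t|D_t\le64\,m_2r_\Delta$ at every stage. Since $m_2v\ell\le\lambda/\Lambda$,
\[
\sum_t\sum_{j\in\cR_t}\|\eta_j\|^2\le64\,C_1Tm_2r_\Delta v\ell\le\frac{\Lambda_0T}{4\Lambda}\big(2r\lambda+\|\Delta\|_F^2\big).
\]
Together with \eqref{mask} and $hv\ell\le\lambda$, this shows that the matrix formed by the second brackets has Frobenius norm at most
\begin{equation}\label{second}
\frac12\sqrt{\frac{\Lambda_0T}{\Lambda}}\,\|\Delta\|_F+2\sqrt{Tr\lambda}.
\end{equation}

\textbf{2)} We turn to the first bracket. As $D_*=m_1$, every user in $\cS_t$ has weight one. Lemma~\ref{lem:stage}(a) then gives $\|Q_tA_tF_{\cS_t}\|\le2\sqrt\lambda$. Consider the identity
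\[
Q_t(L_0)_{\cS_t}=Q_tA_tF_{\cS_t}+Q_t(\mathbf I-M_t)F_{\cS_t}-Q_t\Delta_{\cS_t}.
\]
Its left hand side has rank at most $r$. Applying the orthogonal projector on its range to both sides and using \eqref{mask}, we get
\[
\|Q_t(L_0)_{\cS_t}\|_F\le2\sqrt{r\lambda}+\sqrt{hv\ell}+\|Q_t\Delta_{\cS_t}\|_F\le3\sqrt{r\lambda}+\|Q_t\Delta_{\cS_t}\|_F .
\]
By orthogonality, the squared norms of the first brackets sum to
\[
\sum_t\|P_t\Delta_{\cR_t}\|_F^2+\sum_t\|Q_t(L_0)_{\cS_t}\|_F^2 .
\]
Orthogonality also gives $\sum_t\|P_t\Delta_{\cR_t}\|_F^2+\sum_t\|Q_t\Delta_{\cS_t}\|_F^2=\|\Delta\|_F^2$. By Minkowski's inequality, the matrix formed by the first brackets has Frobenius norm at most $\|\Delta\|_F+3\sqrt{Tr\lambda}$. Adding \eqref{second} and using \eqref{F} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:causal}}

If $k_0<\ell$, then $k\le C\ell^2$ in case (i) and $k\le C\mu^2\ell^3$ in case (ii). The claimed bounds then exceed $a^2\ge\Risk(0)$ for a suitable $C$. Assume that $k_0\ge\ell$. At most $k\le d$ batches are used, so the conclusion of Theorem~\ref{thm:pass} holds for all passes with probability at least $1-2d^{-3}$. The complement contributes at most $8a^2d^{-3}\le8a^2rd/N$ to the risk.

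In case (i), Theorem~\ref{thm:pass} gives
\[
\frac{\|\hat L_H-L_0\|_F^2}{m_1h}\le\frac{25\,Tr\lambda}{m_1h}\le Ca^2\,\frac{T\ell\,rd}{hk_0}\le Ca^2\ell^3\,\frac{rd}N .
\]

In case (ii), the contraction factor is
\[
\Big(1+\frac1{2\mu^2}\Big)\Big(1-\frac1{\mu^2}\Big)\le1-\frac1{2\mu^2}.
\]
The initial error is at most $a\sqrt{m_1h}$. After $K$ passes,
\[
\|\hat L_H-L_0\|_F\le d^{-1}a\sqrt{m_1h}+10\mu^2\sqrt{Tr\lambda}.
\]
It remains to substitute $\lambda=4\Lambda_0T\mu^4a^2m_1\ell d/k_0$ and $1/k_0\le C\mu^2\ell^2/k$. \qed

\section{Proof of Theorem \ref{thm:clair}}

As before, we may assume that $k_0\ge\ell$. Here $F=L_0$, $\Delta=0$ and $r_\Delta=2r$. Since $X=0$, the matrices $\zeta^t$ depend only on honest reports. We work on the event where parts (i) and (iii) of Lemma~\ref{lem:stoch} hold for all batches. It has probability at least $1-2d^{-3}$. Put
\[
\Psi=m_1a\ell\sqrt{r\bar sv}.
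\]
The choice of $D_*$ ensures that
\begin{equation}\label{balance}
\Psi=D_*v\ell^2m_1=\frac{m_1a^2\bar sr}{D_*}.
\end{equation}

\textbf{1)} We first control the users whose noise is aligned with $W_t$. By \eqref{threshold}, each $j\in\cN_t$ has $\|\eta_j\|^2\ge4C_1D_tv\ell$. Lemma~\ref{lem:stoch}(iii) with $J=\cN_t$ gives
\[
\sum_{j\in\cN_t}\|\eta_j\|^2\le C_1D_tv\ell^2m_1+\frac14\sum_{j\in\cN_t}\|\eta_j\|^2 .
\]
By the definition of $\cN_t$, it follows that
\begin{equation}\label{aligned}
\sum_{j\in\cN_t}\|\eta_j\|^2\le2C_1D_tv\ell^2m_1,\qquad
\sum_{j\in\cN_t}\frac1{w_j}\le\frac{128\,C_1\bar sv\ell^2m_1}{\lambda}.
\end{equation}
The matrix $U$ has rank at most $r$. Hence Lemma~\ref{lem:stage}(a) yields
\begin{equation}\label{weighted}
\sum_{j\in H_t}w_j\|Q_tu_j\|^2=\tr(Q_tUQ_t)\le4r\lambda .
\end{equation}
We also have $\|Q_tu_j\|^2\le m_1a^2$. The Cauchy--Schwarz inequality, \eqref{aligned} and \eqref{weighted} now give
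\begin{equation}\label{CS}
\sum_{j\in\cN_t}\|Q_tu_j\|^2\le\Big(4r\lambda\cdot m_1a^2\sum_{j\in\cN_t}\frac1{w_j}\Big)^{1/2}\le C\Psi .
\end{equation}

\textbf{2)} Let $\cB$ be the union of the sets $\cB_t$ over the stages with $D_t>D_*$. The dimensions decrease geometrically, so $|\cB|\le256\,\bar sr/D_*$. Each user has squared error at most $4m_1a^2$. By \eqref{balance}, the total squared error of the users in $\cB$ is at most $C\Psi$.

\textbf{3)} A user in $\cS_t\setminus\cB$ either has weight one at stage $t$ or belongs to $\cN_t$. By \eqref{mask}, $\|Q_tL_0^j\|^2\le2\|Q_tu_j\|^2+2v\ell$. Combining this with \eqref{weighted} and \eqref{CS}, we obtain
\[
\sum_t\sum_{j\in\cS_t\setminus\cB}\|Q_tL_0^j\|^2\le CT(r\lambda+\Psi).
\]
This bounds the first brackets in \eqref{decomp} for all users outside $\cB$.

\textbf{4)} It remains to bound the second brackets. The terms involving $\mathbf I-M_t$ contribute at most $hv\ell\le\lambda$ in total. If the pass stops at stage $t$ through step~4, then $D_t\le36r$ by Lemma~\ref{lem:stage}(b), and
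\[
\sum_{j\in\cR_t}\|\eta_j\|^2\le D_t\|\zeta^t\|^2\le r\lambda .
\]
At any earlier stage, $\cR_t$ is empty unless $D_t\le D_*$, and in that case $\cR_t\subset\cB_t\cup\cN_t$. Lemma~\ref{lem:stoch}(iii) with $J=\cB_t$ and \eqref{aligned} give
\[
\sum_{j\in\cR_t}\|\eta_j\|^2\le3C_1D_tv\ell^2m_1+128\,C_1\bar srv\ell .
\]
The dimensions $D_t\le D_*$ sum to at most $2D_*$. By \eqref{balance}, the total over these stages is at most $C(\Psi+Tr\lambda)$.

Altogether, $\|\hat L_H-L_0\|_F^2\le CT(r\lambda+\Psi)$. Divide by $m_1h$ and use $v\le Ca^2m_1\ell/k$ to get the stated bound. The complement of our event is handled as in the proof of Theorem~\ref{thm:causal}. \qed

\section{Proof of Theorem \ref{thm:lower}}

We may restrict attention to estimators with entries in $[-a,a]$. The idea is to arrange users in a square array, so that the honest ones could equally well be any row or any column of the array.

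\textbf{1) The array.} Put $b=\min(\lfloor m_1/(3k)\rfloor,\lfloor h/r\rfloor)\ge1$. Let $g\ge1$ be an integer such that
\begin{equation}\label{g}
rgb\le h,\qquad rg(g-1)b\le s .
\end{equation}
Form $r$ disjoint arrays, each with $g\times g$ cells of $b$ users. Of the remaining users, $h-rgb$ are honest with a zero column of preferences, and the other $s-rg(g-1)b$ are malicious and report nothing.

Call the $2g$ rows and columns of an array its \emph{lines}. Attach to each line an independent uniform vector in $\{-a,a\}^{m_1}$. Set
\[
p=1-e^{-2kb/m_1}\le1-e^{-2/3}<\tfrac12 .
\]
Given the vectors, generate ratings independently for each cell and each item $i$. Let $y,y'$ be the vectors of the two lines through the cell.
\begin{itemize}
\item If $y_i\ne y_i'$, no user of the cell rates item $i$.
\item If $y_i=y'_i$, then with probability $1-2p$ no user of the cell rates item $i$. With probability $2p$, the numbers of times that its $b$ users rate this item are independent Poisson variables with mean $2k/m_1$, conditioned not to be all zero. All these ratings equal $y_i$.
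\end{itemize}
Each user in the arrays lists these ratings in random order and keeps the first $k$, or all of them if there are fewer. Let $\mathcal D$ be the resulting data set, including the reports of the honest users outside the arrays.

Independently of all this, choose one line uniformly in each array. Declare the users on the chosen lines honest and the other users in the arrays malicious. Give each honest user in an array the vector of the chosen line as its column of $L_0$. Then $|H|=h$ and $\mathrm{rank}(L_0)\le r$.

\textbf{2) The honest users follow the model.} Condition on the chosen lines and on their vectors, that is, on $(H,L_0)$. The $g$ cells of a chosen line are crossed by $g$ distinct other lines, whose vectors are still independent and uniform. Hence, independently over these cells and over the items, the two vectors agree with probability $1/2$, and the item is rated in the cell with probability $p$. This is exactly the probability that $b$ independent Poisson variables with mean $2k/m_1$ are not all zero.

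It follows that the counts of the honest users are independent Poisson variables with mean $2k/m_1$. Before truncation, the list of each such user is therefore an i.i.d.\ uniform sample of noiseless ratings, with an independent Poisson length of mean $2k$.

Complete every honest list shorter than $k$ with fresh ratings, and call the result $\mathcal D'$. Given $(H,L_0)$, the honest part of $\mathcal D'$ satisfies Assumption~\ref{ass:sampling} with $\mu=1$. So the conditional law of $\mathcal D'$ defines a clairvoyant adversary. By the Chernoff bound, $\P(\mathcal D'\ne\mathcal D)\le he^{-k/4}\le1/(16h)$.

\textbf{3) The risk.} The data $\mathcal D$ and the vectors are independent of the choice of lines. A user $j$ in a cell with vectors $y,y'$ is honest with column $y$ with probability $1/(2g)$, and honest with column $y'$ with the same probability. For any estimator,
\[
\E\big(\|\hat L^j(\mathcal D)-y\|^2+\|\hat L^j(\mathcal D)-y'\|^2\big)\ge\tfrac12\E\|y-y'\|^2=m_1a^2 .
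\]
Summing over the $rg^2b$ users in the arrays, we find that the average normalized loss of $\hat L(\mathcal D)$ is at least $a^2rgb/(2h)$. Replacing $\mathcal D$ by $\mathcal D'$ changes it by at most $4a^2/(16h)$. Therefore
\begin{equation}\label{lowerg}
\sup\Risk(\hat L)\ge\frac{a^2\,rgb}{4h}.
\end{equation}

Note that $rb\ge c\min(rm_1/k,h)$. The choice $g=1$ needs no malicious reports and gives the bound $ca^2\min(1,rm_1/N)$. The largest $g$ allowed by \eqref{g} satisfies $rgb\ge\frac12\min(h,\sqrt{srb})$, and gives
\[
\sup\Risk(\hat L)\ge ca^2\min\Big\{1,\sqrt{\frac sh\cdot\frac{rm_1}N}\Big\}.
\]
Here, in the case $rm_1/k>h$, we used instead the bound $rgb\ge rb\ge ch$.

\textbf{4) The term $rh/N=r/k$.} Take $\min(r,k)$ disjoint blocks of $\lfloor m_1/(3k)\rfloor$ items. Let each honest column be constant on each block, with independent uniform values $\pm a$, and zero elsewhere. Let the malicious users be silent. The rank is at most $r$. A given user rates no item of a given block with probability at least $2/3$, and the corresponding value is then independent of the data. The average risk is thus at least
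\[
\frac{2a^2}{3m_1}\min(r,k)\Big\lfloor\frac{m_1}{3k}\Big\rfloor\ge\frac{a^2}9\min\Big(1,\frac rk\Big).
\]
Taking the maximum of the bounds obtained proves both parts. \qed

\section{Proof of Lemma \ref{lem:stoch}}

We use two standard inequalities. The first is the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $Z_q$ be independent centered $p\times p'$ matrices with $\|Z_q\|\le B$, and suppose that $\|\sum\E Z_qZ_q^\top\|$ and $\|\sum\E Z_q^\top Z_q\|$ are at most $\sigma^2$. Put $y=x+\log(p+p')$. Then $\|\sum Z_q\|\le C(\sigma\sqrt y+By)$ with probability at least $1-e^{-x}$. The same bound with $x=0$ holds for the expectation.

The second is Talagrand's inequality for independent, not necessarily identically distributed, variables \cite{KR}. Let $\Phi=\sup_f\sum_qf_q(\xi_q)$, where the supremum is over a countable class, the summands are centered and bounded by $B$, and $\sup_f\sum_q\mathrm{Var}f_q(\xi_q)\le\sigma^2$. Then $\Phi\le2\E\Phi+C(\sigma\sqrt x+Bx)$ with probability at least $1-e^{-x}$.

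Write $\zeta^j=\sum_q(V_{jq}-\E V_{jq})$, where the sum is over the $k_0$ rounds of the batch and
\[
V_{jq}=\frac{m_1}{\mu k_0}\big(Y_{jq}-X_{I_{jq},j}\big)e_{I_{jq}} .
\]
By Assumption~\ref{ass:sampling}, for every $D$-flat matrix $A$,
\begin{equation}\label{V}
\E V_{jq}V_{jq}^\top\preceq\frac v{k_0}\mathbf I,\qquad
\|V_{jq}\|^2\le\frac{m_1v}{k_0},\qquad
\|AV_{jq}\|^2\le\frac{Dv}\ell .
\end{equation}

\textit{Proof of (i).} For a fixed $J\subset H$, apply the matrix Bernstein inequality to $\zeta_J$, with $\sigma^2=v(m_1+|J|)$ and $B=2\sqrt{m_1v/k_0}$. Since $k_0\ge\ell$, taking $J=H$ and $x=4\ell$ gives (i). We also get
\begin{equation}\label{EJ}
\E\|\zeta_J\|\le C\sqrt{v\ell(m_1+|J|)} .
\end{equation}

\textit{Proof of (ii).} Apply the same inequality to the vector $A\zeta^j$, with $\sigma^2=Dv$, $B=2\sqrt{Dv/\ell}$ and $x=5\ell$. Then take a union bound over $j$.

\textit{Proof of (iii).} Fix $D\ge1$ and a set $J$ of size $n\ge1$. Let
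\[
\Phi=\sup_A\sum_{j\in J}\|A\zeta^j\|=\sup_{A,\ \|y_j\|\le1}\ \sum_{j\in J}\sum_q\big\langle y_j,A(V_{jq}-\E V_{jq})\big\rangle ,
\]
where $A$ ranges over the $D$-flat matrices. By continuity, the supremum can be restricted to a countable set. By \eqref{V}, the summands are bounded by $2\sqrt{Dv/\ell}$ and their total variance is at most $nv$. Moreover $\Phi\le\sqrt{nD}\,\|\zeta_J\|$. Talagrand's inequality with $x=7n\ell$ and \eqref{EJ} give
\[
\Phi\le C\sqrt{Dv\ell}\,\big(\sqrt{nm_1}+n\big)
\]
with probability at least $1-d^{-7n}$. There are at most $d^{1+n}$ pairs $(D,J)$ with $|J|=n$. So this bound holds for all $D$ and $J$ with probability at least $1-d^{-4}$.

On that event, fix a $D$-flat $A$, and let $J$ index the $n$ largest of the numbers $\|A\zeta^j\|$. The $n$th largest is at most $\Phi/n$, so its square is at most $CDv\ell\,(m_1/n+1)$. Summing over $n$ from $1$ to the size of the set considered in (iii) completes the proof. \qed

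\end{document}
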